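\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\di}{\diamond}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title[Strong $\star$-Wilf equivalence]{The classification of strong
$\star$-Wilf equivalence in partial permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claesson, Jel\'{\i}nek, Jel\'{\i}nkov\'a and Kitaev proved that the patterns
$12\dotsb tX$ and $t\dotsb21X$, and likewise $231X$ and $312X$, are avoided by
equally many partial permutations, wherever the holes are placed. We prove
that, up to symmetry, these two rules generate all such equivalences between
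patterns of any length. Partial permutations with at most seven non-holes
suffice to separate all the classes.

We also classify the patterns of length $k+3$ with respect to $k$ prescribed
holes. Here both rules remain valid in the interior of a pattern, and the pair
$231$, $312$ is the first of an infinite family. It follows that a pattern of
length $k+3$ is $k$-Wilf-equivalent to the identity if and only if it or its
complement is layered, which answers a question of the same authors.

\medskip
\noindent{\bf MSC (2020):} 05A05, 05A15
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial permutation} of length $n$ with $k$ holes is obtained from a
permutation of $[n-k]=\{1,\dotsc,n-k\}$ by inserting $k$ copies of a symbol
$\di$, the \emph{hole}. It \emph{contains} a pattern $p\in\sym_\ell$ if the
holes can be replaced by real numbers so that some subsequence becomes
order-isomorphic to $p$. Otherwise it \emph{avoids} $p$. Write $s_n^H(p)$ for
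the number of $p$-avoiding partial permutations of length $n$ whose holes
occupy the set of positions $H$, and $s_n^k(p)$ for the sum of these numbers
over all $H$ of size $k$.

Patterns $p$ and $q$ are \emph{$k$-Wilf-equivalent} if $s_n^k(p)=s_n^k(q)$ for
every $n$. They are \emph{strongly $k$-Wilf-equivalent} if $s_n^H(p)=s_n^H(q)$
for every $n$ and every $H$ of size $k$. We replace $k$ by $\star$ when the
equivalence holds for all $k\ge0$. These notions are due to Claesson,
Jel\'{\i}nek, Jel\'{\i}nkov\'a and Kitaev~\cite{cjjk}. For $k=0$ they reduce to
ordinary Wilf equivalence, whose classification is a long-standing open
problem; see~\cite{vatter}.

The \emph{direct sum} $\sigma\oplus\tau$ consists of a copy of $\sigma$
followed by a copy of $\tau$ on larger values. In the \emph{skew sum}
$\sigma\ominus\tau$, the copy of $\tau$ uses smaller values. Put
$I_t=12\dotsb t$ and $J_t=t\dotsb21$. The two main theorems of~\cite{cjjk}
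extend the Wilf equivalences of Backelin, West and Xin~\cite{bwx} and of
Stankova and West~\cite{sw}.

\begin{fact}[{\cite[Theorems 4.4 and 5.1]{cjjk}}]\label{fac-cjjk}
Let $\{\sigma,\tau\}$ be $\{I_t,J_t\}$ or $\{231,312\}$. For every permutation
$X$, the patterns $\sigma\oplus X$ and $\tau\oplus X$ are strongly
$\star$-Wilf-equivalent.
\end{fact}

Complementing $p$ does not change $s_n^H(p)$, while reversing $p$ amounts to
reflecting~$H$. Strong equivalence is therefore preserved when we complement
either pattern or reverse both. In particular, Fact~\ref{fac-cjjk} also holds
for $X\oplus\sigma$ and $X\oplus\tau$.

\subsection{Our results}
Our main result, Theorem~\ref{thm-star}, turns Fact~\ref{fac-cjjk} into a
necessary and sufficient condition. Two patterns are strongly
$\star$-Wilf-equivalent if and only if one is obtained from the other by taking
complements and applying Fact~\ref{fac-cjjk} at either end. To our knowledge,
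the classes were previously studied only up to length four~\cite{cjjk}.

The proof goes through the patterns of length $k+3$, for which more
equivalences hold. Theorem~\ref{thm-inner} shows that $A\oplus\sigma\oplus B$
and $A\oplus\tau\oplus B$ of this length are strongly $k$-Wilf-equivalent for
arbitrary $A$ and $B$, whenever $\{\sigma,\tau\}$ is $\{I_t,J_t\}$ or a member
of the sequence
\[
\{231,312\},\quad\{3412,4231\},\quad\{45231,53412\},\quad\dotsc
\]
The only instance in~\cite{cjjk} beyond Fact~\ref{fac-cjjk} is the strong
1-Wilf equivalence of $1234$ and $1324$, together with its consequences.
Theorem~\ref{thm-k3} shows that these exchanges and the complement generate all
strong $k$-Wilf equivalences of length $k+3$.

It is proved in~\cite{cjjk} that the $k$-Wilf class of $I_{k+2}$ consists of
the Baxter permutations. The second open problem of that paper asks whether the
class of $I_{k+3}$ is given by the layered permutations. This was settled there
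for $k\le1$ and supported by computation for $k=2$.
Corollary~\ref{cor-layered} confirms it, up to complement, for all $k$.

\subsection{A note on occurrences}
Call the non-hole positions \emph{sites}, and let $b(x)$ be the number of holes
to the left of a site $x$. The case $m=2$ of the next lemma
is~\cite[Lemma~6.3]{cjjk}.

\begin{lemma}\label{lem-occ}
A partial permutation $\pi$ with $k$ holes contains $p\in\sym_{k+m}$ if and
only if there are sites $x_1<\dotsb<x_m$ such that $\pi_{x_1}\dotsb\pi_{x_m}$
is order-isomorphic to $p_{b(x_1)+1}\,p_{b(x_2)+2}\dotsb p_{b(x_m)+m}$.
\end{lemma}
\begin{proof}
The condition describes the occurrences that use every hole. If an occurrence
misses a hole, add that hole and drop the nearest site of the occurrence. Each
remaining site is still matched with the same entry of $p$. Repeat until all
holes are used.
\end{proof}

A \emph{window} of $p$ is the pattern formed by an interval of positions.
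Placing holes before and after a partial permutation gives the following.

\begin{observation}\label{obs-window}
Let $p\in\sym_{k+m}$, and let $w$ be a window of length $k'+m$. Each number
$s_{n'}^{H'}(w)$ with $|H'|=k'$ equals a number $s_n^H(p)$ with $|H|=k$ and
$n-k=n'-k'$. The set $H$ depends only on $n'$, $H'$ and the position of the
window.
\end{observation}

\section{Exchanges}

A \emph{cut} of $p\in\sym_\ell$ is an index $v$ with $1\le v<\ell$ and
$\{p_1,\dotsc,p_v\}=[v]$. The cuts split $p$ into a direct sum of its
\emph{components}. If all components are decreasing, then $p$ is
\emph{layered}, and they are its \emph{layers}. A layered permutation is
determined by its descents. We call $p$ \emph{flat} if $p$ or its complement is
layered. Both are layered only when $p$ is monotone.

A \emph{zigzag} is a permutation $\sigma$ of length at least three in which
ascents and descents alternate, and $\sigma_i>\sigma_j$ whenever $j\ge i+2$.
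There are two zigzags of each length, which we call \emph{twins}. They are the
pairs displayed in the introduction. A zigzag is flat and has no cut.

\begin{definition}
An \emph{exchange} replaces $A\oplus\sigma\oplus B$ by $A\oplus\tau\oplus B$,
where $\{\sigma,\tau\}$ is $\{I_t,J_t\}$ with $t\ge2$ or a pair of twins, and
$A$ and $B$ may be empty. It is an \emph{end exchange} if $A$ or $B$ is empty
and $\{\sigma,\tau\}$ is $\{I_t,J_t\}$ or $\{231,312\}$. Two patterns are
\emph{related} if they are connected by exchanges and complements.
\end{definition}

The reverse-complement maps exchanges to exchanges, so related patterns have
related reversals.

\begin{lemma}\label{lem-related}
The flat patterns of a given length form one class of related patterns. If $p$
and $q$ are related, then after complementing one or both if necessary, they
are connected by exchanges alone. Their common cuts then split them into pairs
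of summands, and in each pair the summands are equal, or twins, or both
layered.
\end{lemma}
\begin{proof}
Exchanges connect every layered pattern to the identity, and they keep it
layered. A flat pattern that is not layered has no cut, so it admits an
exchange only if it is a zigzag, and the result is again flat. This proves the
first claim, and the second for flat patterns.

A non-flat pattern that admits an exchange has a cut. Its complement then has
no cut and admits no exchange, which gives the second claim. Finally, under an
exchange every component that is not decreasing keeps its position, and is
either unchanged or replaced by its twin.
\end{proof}

\section{Strong $k$-Wilf-equivalence of $A\oplus\sigma\oplus B$ and
$A\oplus\tau\oplus B$}

\begin{theorem}\label{thm-inner}
Two patterns of length $k+3$ that differ by an exchange are strongly
$k$-Wilf-equivalent.
\end{theorem}

The proof uses the idea of Simion and Schmidt~\cite{ss} of fixing the
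left-to-right minima. It also uses the following form of the standard encoding
by binary trees.

\begin{lemma}\label{lem-tree}
There is a bijection from the $231$-avoiding to the $312$-avoiding permutations
of $[r]$ that reverses the left-to-right order of the values $v$ and $v+1$ for
every $v<r$. Thus an interval of values appears in increasing order in a
permutation exactly when it appears in decreasing order in the image, and vice
versa.
\end{lemma}
\begin{proof}
A $231$-avoider has the form $L\,r\,R$, and a $312$-avoider has the form
$L\,1\,R$. In both cases $L$ lies below $R$, and $L$ and $R$ are arbitrary
avoiders. Matching the two forms recursively gives a bijection $\phi$ that
interchanges ascents and descents. The required map is
$w\mapsto(\phi^{-1}(w^{-1}))^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inner}]
Let $p=A\oplus\sigma\oplus B$, where $\sigma$ has length $t\ge2$ and is to be
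exchanged for $\tau$. Fix $n$ and $H$. The \emph{level} of a site $y$ is
$\lambda=b(y)+2-|A|$. By Lemma~\ref{lem-occ}, each triple of sites $x<y<z$ has
one forbidden pattern. A site of level $\lambda$ is matched with position
$|A|+\lambda-1$, $|A|+\lambda$ or $|A|+\lambda+1$ of $p$, according as it is
first, second or third in the triple.

Split the sites into five sets:
\[
E\ (\lambda\le0),\quad P\ (\lambda=1),\quad M\ (1<\lambda<t),\quad
Q\ (\lambda=t),\quad F\ (\lambda>t).
\]
Let $\alpha$ be the least value on $E\cup P$ and $\omega$ the greatest value on
$Q\cup F$. For empty sets, put $\alpha=\infty$ and $\omega=-\infty$. We sort
the conditions by the middle site $y$.

\begin{itemize}
\item If $y\in E$, the forbidden pattern does not depend on $\sigma$, and it is
the same for all $z\notin E$. These conditions depend only on the values on
$E$. The case $y\in F$ is symmetric.

\item If $y\in P$, the forbidden pattern is $\mu$ for $z\in P$, $\nu$ for
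$z\in M$, and $123$ for $z\in Q\cup F$. The \emph{left type} $(\mu,\nu)$ is
$(123,123)$ if $\sigma=I_t$, is $(123,132)$ if $\sigma$ is a zigzag beginning
with an ascent, and is $(132,132)$ otherwise.

\item If $y\in Q$, the conditions are the reverse-complements of those just
described, and are specified by a \emph{right type}. In particular, each
forbidden pattern is $123$ or $213$, and it is $123$ for $x\in E\cup P$.

\item If $y\in M$, the triples with $x,z\notin M$ require that
\begin{equation}\label{eq-gap}
\text{no value $v$ on $M$ satisfies $\alpha<v<\omega$.}
\end{equation}
The other triples give the \emph{inner conditions}. They restrict the triples
in $M$, the pairs in $M$ with values above $\alpha$, and the pairs in $M$ with
values below $\omega$.
\end{itemize}

All conditions except the inner ones depend on $M$ only through its set of
values. A \emph{skeleton} is an assignment of distinct values from $[n-k]$ to
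the sites outside $M$ that satisfies these non-inner conditions. Its
\emph{weight} is $(i,j)$, where $i$ of the values left for $M$ exceed $\alpha$
and $j$ of them are below $\omega$. The number of ways to complete a skeleton
to a $p$-avoider depends only on $\sigma$ and the weight. Call it
$g_\sigma(i,j)$. The theorem follows from two claims.

\smallskip\noindent\textbf{Claim 1:} $g_\sigma(i,j)=g_\tau(i,j)$.
For $\{I_t,J_t\}$, reverse the sequence of values on $M$.

For twins, fix the set of values on each level of $M$. Entries of a zigzag at
distance at least two are always in decreasing order. So the inner conditions
whose sites in $M$ lie on distinct levels depend only on the fixed sets, and
are the same for both twins.

The remaining conditions concern each level separately. The values on level
$\lambda$ must avoid $\sigma_{\lambda-1}\sigma_\lambda\sigma_{\lambda+1}$,
which is a copy of $231$ or $312$. In addition:
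\begin{itemize}
\item those above the least value on the later levels of $M$ must avoid
$\sigma_{\lambda-1}\sigma_\lambda$, and so must those below $\omega$;
\item those below the greatest value on the earlier levels of $M$ must avoid
$\sigma_\lambda\sigma_{\lambda+1}$, and so must those above $\alpha$.
\end{itemize}
Passing to the twin interchanges $231$ with $312$ and $12$ with $21$. Now apply
Lemma~\ref{lem-tree} on each level.

\smallskip\noindent\textbf{Claim 2:} \emph{the number of skeletons of a given
weight is the same for all choices of the two types.}
By symmetry, it suffices to fix the right type and vary the left one. Fix the
values on $E\cup Q\cup F$. Fix also which sites of $P$ carry left-to-right
minima of the whole sequence, and their values. This determines $\alpha$ and
$\omega$. Let $y_1<\dotsb<y_r$ be the other sites of $P$, and let $l_s$ be the
least value to the left of $y_s$. The numbers $l_1\ge\dotsb\ge l_r$ are
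determined too.

Unassigned values below $\alpha$ must go to $M$. Let $V$ be the set of
unassigned values above $\alpha$. Condition~\eqref{eq-gap} and the triples with
$y\in P$, $z\in Q\cup F$ together say that all of $V$ lies above $\omega$. So
assume this. The values on $M$ below $\omega$ are now determined. Hence so are
the weight and the truth of the conditions with $y\in E\cup Q\cup F$.

It remains to choose distinct values $v_s\in V$ for the sites $y_s$, with
$v_s>l_s$. This requires that, for each $s$, at least $s$ elements of $V$
exceed $l_s$. When that holds, each left type allows exactly one choice.
\begin{itemize}
\item For $(123,123)$, $v_s$ must be the $s$-th largest element of $V$.
\item For $(132,132)$, $v_s$ must be the least element of
$V\setminus\{v_1,\dotsc,v_{s-1}\}$ above $l_s$.
\item For $(123,132)$, we need $v_1>\dotsb>v_r$, and every element of $V$
between $l_s$ and $v_s$ must be chosen. Put $v_{r+1}=0$. For $s=r,\dotsc,1$,
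this forces $v_s$ to be the least element of $V$ above both $l_s$ and
$v_{s+1}$. By downward induction, this element exists, it is at most the $s$-th
largest element of $V$, and every element between $l_s$ and $v_s$ is chosen.
\end{itemize}
This proves the claim and the theorem.
\end{proof}

\section{Partial permutations with four sites}

Let $p\in\sym_\ell$, and let $1\le a\le i<j<d\le\ell$. Let $H$ be the
complement in $[\ell+1]$ of $\{a,i+1,j+1,d+1\}$. Every subset of size $\ell-3$
arises in this way exactly once. Define the \emph{defect}
\[
\Delta_p(a,i,j,d)=14-s_{\ell+1}^H(p).
\]
We write $p\equiv q$ if $\Delta_p=\Delta_q$. This relation is preserved by
complementing either pattern, by reversing both, and by passing to
corresponding windows. By Theorem~\ref{thm-inner}, it is also preserved by
exchanges.

To compute a defect we may assume $p_a<p_d$, complementing $p$ if necessary.
Call an entry \emph{low} if it is below $p_a$, \emph{high} if it is above
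$p_d$, and \emph{middle} if it lies between them. Let $[\,\cdot\,]$ denote the
truth value of a statement, let $\bar x=1-x$, and put
\[
\beta=[p_i<p_j],\quad \delta=[p_i<p_d],\quad \zeta=[p_a<p_{j+1}],\quad
\theta=[p_{i+1}<p_{j+1}],\quad e=[\beta\ne\theta].
\]

\begin{lemma}\label{lem-defect}
If $p_a<p_d$, then $\Delta_p(a,i,j,d)$ is given by the following table. In
particular, all defects are nonnegative.
\[
\begin{array}{l|ccc}
 &p_j\text{ low}&p_j\text{ middle}&p_j\text{ high}\\ \hline
p_{i+1}\text{ low}&\bar\delta+\bar\zeta e&\bar\beta+\bar\delta+\bar\zeta e
 &\bar\delta+\bar\zeta+e\\
p_{i+1}\text{ middle}&\beta+\bar\delta+\zeta(1-\delta\theta)&[\delta\ne\zeta]
 &\bar\theta+\bar\zeta+\bar\delta e\\
p_{i+1}\text{ high}&\beta+\theta+1-\bar e\,[\delta=\zeta]
 &\theta+\bar\zeta+\delta(1-\zeta\beta)&\bar\zeta+\bar\delta e
\end{array}
\]
\end{lemma}
\begin{proof}
Put $\alpha=[p_a<p_{i+1}]$, $\varepsilon=[p_{i+1}<p_d]$, $\gamma=[p_a<p_j]$ and
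$\eta=[p_j<p_d]$. Let $T_s$ be the set of $w\in\sym_4$ that show the forbidden
pattern on the three sites other than the $s$-th. Then $|T_s|=4$. By
Lemma~\ref{lem-occ}, $T_s$ prescribes the following values of $[w_x<w_y]$:
\[
\begin{array}{c|cccccc}
xy&12&13&14&23&24&34\\ \hline
T_1&&&&\beta&\delta&\eta\\
T_2&&\gamma&1&&&\eta\\
T_3&\alpha&&1&&\varepsilon&\\
T_4&\alpha&\zeta&&\theta&&
\end{array}
\]
For $s<t$, let $n_{st}$ count the elements of $T_s\cap T_t$ that lie in no
$T_u$ with $s<u<t$. The union of the four sets has $16-\sum n_{st}$ elements,
so the defect is $6-\sum n_{st}$.

Two rows of the last table overlap in one column and together prescribe five
comparisons. Six comparisons define a permutation exactly when no three of them
form a cycle. This gives
\begin{align*}
n_{12}&=1+[\beta=\gamma]\,\delta,\qquad
n_{23}=1+[\alpha=\gamma][\varepsilon=\eta],\qquad
n_{34}=1+[\theta=\varepsilon]\,\zeta,\\
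n_{13}&=[\delta=\varepsilon]\,\eta\,(1-[\alpha=\beta=\gamma]),\qquad
n_{24}=[\zeta=\gamma]\,\alpha\,(1-[\varepsilon=\theta=\eta]),\\
n_{14}&=\bar e\,(1-\alpha\delta)(1-\zeta\eta)
 +\bar e\,[\delta\ne\varepsilon][\zeta\ne\gamma]
 (1-\bar\alpha\bar\delta)(1-\bar\zeta\bar\eta).
\end{align*}
The two terms of $n_{14}$ correspond to $w_1>w_4$ and $w_1<w_4$.

Each of the pairs $(\alpha,\varepsilon)$ and $(\gamma,\eta)$ equals $(0,1)$,
$(1,1)$ or $(1,0)$, according as the entry concerned is low, middle or high.
By transitivity, $\delta\le\beta$ if $p_j$ is high, and $\beta\le\delta$
otherwise. Likewise $\zeta\le\theta$ if $p_{i+1}$ is low, and $\theta\le\zeta$
otherwise. Substitution gives the nine entries.
\end{proof}

When $d=j+1$, we have $\zeta=1$, and $\theta=0$ exactly when $p_{i+1}$ is high.
The lemma then takes the following form. From now on, all explicit defects are
read from it, after complementing if $p_a>p_{j+1}$.

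\begin{observation}\label{obs-table}
Suppose $p_a<p_{j+1}$. Then $\Delta_p(a,i,j,j+1)$ is as follows.
\[
\begin{array}{c|ccc}
\text{pattern of }p_ap_ip_jp_{j+1}&p_{i+1}\text{ low}&p_{i+1}\text{ middle}
 &p_{i+1}\text{ high}\\ \hline
3124&0&1&2\\
2413&1&2&1\\
1324,\ 1342&1&0&1\\
1423,\ 1432&2&1&0\\
\text{any other, or }a=i&0&0&0
\end{array}
\]
\end{observation}

\begin{observation}\label{obs-hook}
If $X$ is nonempty and $t\ge3$, then
$X\oplus(I_t\ominus1)\not\equiv X\oplus(J_{t-1}\ominus12)$. Indeed,
$\Delta(1,\ell-3,\ell-1,\ell)$ is $1$ for the first pattern ($1342$, high) and
$0$ for the second ($1423$, high).
\end{observation}

An index $j$ is a \emph{turn} of $p$ if it is a \emph{peak}
($p_{j-1}<p_j>p_{j+1}$) or a \emph{valley} ($p_{j-1}>p_j<p_{j+1}$). A turn $j$
is \emph{essential} if both $p_a<p_d$ and $p_a>p_d$ occur among the pairs
$a<j<d$. A flat pattern has no essential turn, since each turn of a layered
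pattern is adjacent to a cut.

We say that $p$ and $q$ \emph{agree on} $(a,d)$ if $[p_a<p_d]=[q_a<q_d]$. We
write $p'$ for the window of $p$ that omits the last entry.

\begin{lemma}\label{lem-tools}
Let $p,q\in\sym_\ell$ satisfy $p\equiv q$.
\begin{enumerate}
\item[(a)] The two patterns have the same essential turns. Consequently, let
$j$ be a turn of $p$ but not of $q$, and let $p_a<p_d$ for some $a<j<d$. Then
$p_a<p_d$ for all $a<j<d$, and $p$ has a cut at $j-1$ if $j$ is a peak, and at
$j$ if $j$ is a valley.
\item[(b)] If $j$ is a turn of both patterns, then they agree on all or on none
of the pairs $(a,j+1)$ and $(j-1,d)$ with $a<j<d$.
\item[(c)] If $v$ is a cut of both $p'$ and $q'$, then $p$ and $q$ agree on all
or on none of the pairs $(a,\ell)$ with $a\le v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c(a,d)=[p_a<p_d]$ and $f(a,d)=\Delta_p(a,j-1,j,d)$. The value $f(a,d)$ is
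a diagonal entry of the table in Lemma~\ref{lem-defect}, with $e=1$ exactly
when $j$ is a turn.

If $j$ is not a turn, then $f\le1$. Moreover $f(a,j+1)=0$ by
Observation~\ref{obs-table}, and $f(j-1,d)=0$ by reversal.

If $j$ is a turn, the three diagonal entries equal $\bar\delta+\bar\zeta$. For
the central entry, note that $\delta=\zeta=0$ would give $p_{j-1}>p_j>p_{j+1}$.
Hence, whatever the order of $p_a$ and~$p_d$,
\[
f(a,d)=[c(a,d)\ne c(j-1,d)]+[c(a,d)\ne c(a,j+1)].
\]
Taking $d=j+1$ or $a=j-1$ proves (b). We also see that an index $j$ is an
essential turn if and only if some $f(a,j+1)$ or $f(j-1,d)$ is nonzero, or $f$
takes the value~$2$. This proves (a).

For (c), consider $\Delta_p(a,v,\ell-1,\ell)$ with $a<v$. Both $p_{v+1}$ and
$p_{\ell-1}$ exceed $p_a$ and~$p_v$. By Observation~\ref{obs-table}, this
defect is positive if and only if $p_\ell$ lies between $p_a$ and $p_v$. The
same holds for $q$.
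\end{proof}

\section{The $k$-Wilf-equivalence of patterns of length $k+3$}

\begin{theorem}\label{thm-k3}
For $p,q\in\sym_{k+3}$, the following statements are equivalent.
\begin{enumerate}
\item The patterns $p$ and $q$ are strongly $k$-Wilf-equivalent.
\item $s_{k+4}^H(p)=s_{k+4}^H(q)$ for every $H$ of size $k$.
\item The patterns $p$ and $q$ are connected by exchanges and complements.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm-inner}, we only need to show that $p\equiv q$ implies that
$p$ and $q$ are related. All patterns of length three are flat, so let
$\ell=k+3\ge4$. Throughout this section, $r=\ell-1$. We begin with two special
cases.

\begin{lemma}\label{lem-prefix}
If $p\equiv q$ and $p'=q'$, then $p$ and $q$ are related.
\end{lemma}
\begin{proof}
Represent $p$ and $q$ by real sequences $x_1\dotsb x_ry$ and $x_1\dotsb x_rz$.
Assume $p\ne q$, and let $a$ be the largest index such that $x_a$ lies between
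$y$ and $z$.

We first show that $a\ge r-1$. Suppose not, and pass to the windows starting
at~$a$. They differ only in the relative order of their first and last entries.
By symmetry, assume $z<x_a<y<x_r$. We claim that $x_i>x_r$ for $a<i<r$.
Otherwise, take the largest $i$ for which this fails, so that $x_{i+1}\ge x_r$,
and consider $\Delta(a,i,r,\ell)$.
\begin{itemize}
\item If $x_i<z$, it is zero for $p$ (pattern $2143$) and positive for $q$
(pattern $3142$).
\item If $x_i>y$, it is one for $p$ ($1342$, high) and zero for $q$ (pattern
$2341$).
\end{itemize}
This proves the claim, and so $x_{a+1}>x_r$. The same argument now applies to
the reversed windows and gives $x_r>x_{a+1}$, a contradiction.

Complementing both patterns if necessary, assume $x_{r-1}<x_r$. Suppose that
$x_{r-1}<y<x_r$. As $a\ge r-1$, either $z>x_r$ or $z<x_{r-1}$. Part (a) or part
(b) of Lemma~\ref{lem-tools}, respectively, shows that $y$ exceeds
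$x_1,\dotsc,x_{r-1}$. So $p=Y\oplus21$, and we may exchange it for $Y\oplus12$
without altering $p'$. The same applies to $z$. Unless the patterns have become
equal, we may therefore assume $y<x_{r-1}<x_r<z$.

Now $r$ is a turn of $p$ only, so it is not essential, and $y$ is the least
entry of $p$. Let $x_s<\dotsb<x_r$ be the maximal increasing run ending at $r$.
We claim that $x_c>z$ for all $c<s$. If $s>1$, then $s$ is a turn of both
patterns, and Lemma~\ref{lem-tools}(b) gives $x_{s-1}>z$. Suppose $x_c<z$ for
some $c<s-1$, and consider $\Delta(c,s-1,r,\ell)$.
\begin{itemize}
\item If $x_c>x_r$, it is zero for $p$ (pattern $3421$) and positive for $q$
(pattern $2413$).
\item If $x_c<x_r$, it is $[x_s<x_c]$ for $p$ (pattern $2431$) and
$1+[x_s<x_c]$ for $q$ (pattern $1423$).
\end{itemize}
This proves the claim. The complements of $p$ and $q$ are thus
$Y\oplus J_t\oplus1$ and $Y\oplus J_{t+1}$ for some $Y$ and $t$, and these are
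related.
\end{proof}

\begin{lemma}\label{lem-minimal}
If $p\equiv q$ and all windows of length $\ell-1$ in $p$ and $q$ are flat, then
$p$ and $q$ are related.
\end{lemma}
\begin{proof}
We list the non-flat possibilities for $p$, up to complement. For $\ell=4$ they
are the related pair $1342,1423$, the related pair $2314,3124$, and $2413$.
Their sets of essential turns are $\{3\}$, $\{2\}$ and $\{2,3\}$, so
Lemma~\ref{lem-tools}(a) suffices.

Let $\ell\ge5$, and suppose first that $p_2\dotsb p_{\ell-1}$ is not monotone.
Up to complement, both windows of length $\ell-1$ are then layered. Hence $p$
agrees, on every pair except $(1,\ell)$, with the layered pattern that has the
same descents. The first and last entries of that pattern must have consecutive
values. So $p$ is obtained from $J_s\oplus J_{\ell-s}$, with
$2\le s\le\ell-2$, by swapping these two entries. Its essential turns are $s$
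and $s+1$.

Otherwise we may assume that $p_2\dotsb p_{\ell-1}$ is increasing. Flatness of
the windows means that $p_1<p_3$ or $p_1>p_{\ell-1}$, and that
$p_\ell>p_{\ell-2}$ or $p_\ell<p_2$. Up to complement, the non-flat patterns of
this form are
\[
1\oplus(I_{\ell-2}\ominus1),\qquad 1\oplus(J_{\ell-3}\ominus12),
\]
whose only essential turn is $\ell-1$, and their reversals, whose only
essential turn is~$2$. Lemma~\ref{lem-tools}(a) and Observation~\ref{obs-hook}
separate all the listed patterns from each other and from the flat ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-k3}]
Let $p\equiv q$. We use induction on $\ell$, and we refer to the parts of
Lemma~\ref{lem-tools} as (a), (b) and (c). By Lemma~\ref{lem-minimal} and
symmetry, we may assume that $p'$ is not flat. By induction and
Lemma~\ref{lem-related}, we may assume that $p'$ and $q'$ are connected by
exchanges. Split them at their common cuts.

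If $\sigma\ne\tau$ is a resulting pair of summands, then either exactly one of
them ends in a descent, or both are layered and their last layers have
different lengths, each at least two.

\smallskip\noindent\textbf{Step 1: all pairs but the last can be made equal.}
Let $\sigma\ne\tau$ be a pair ending at position $v<r$. It suffices to show
that $v$ is a cut of $p$ or of $q$, since we can then perform the exchanges in
that pattern. If exactly one of $\sigma,\tau$ ends in a descent, then $v$ is a
valley of one pattern and is not a turn of the other, and (a) gives the cut.

Otherwise, let the shorter last layer belong to $\sigma$ and begin at $s$. Then
$s$ is a peak of $p$ and not a turn of $q$, so $s-1$ is a cut of $p$. If $v$ is
not a cut of $p$, it follows that $p_{s-1}<p_\ell<p_s$. By (b) at the turn $v$,
the patterns agree on $(v-1,\ell)$. By (c), they agree on $(a,\ell)$ for all
$a\le v$. Hence $q_{s-1}<q_\ell<q_s$, although $s-1$ and $s$ lie in one layer
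of $\tau$. This is a contradiction.

\smallskip
We now have $p'=X\oplus\sigma$ and $q'=X\oplus\tau$, where $\sigma$ and $\tau$
have no common cut. By Lemma~\ref{lem-prefix}, we may assume $\sigma\ne\tau$.
Put $u=|X|$. Since $p'$ is not flat, $u\ge1$.

If the last component of $p$ is decreasing, we can make it increasing by at
most one exchange. Then $p=p'\oplus1$, every exchange in $p'$ extends to $p$,
and Lemma~\ref{lem-prefix} finishes the proof. So we assume that
\begin{equation}\label{eq-last}
\text{neither $p$ nor $q$ has a last component of the form $J_t$, $t\ge1$.}
\end{equation}

\noindent\textbf{Step 2: $u$ is a cut of both $p$ and $q$.}
Both patterns have an ascent at $u$, while $\sigma$ and $\tau$ have different
descents. So some $j$ with $u<j<r$ is a turn of only one pattern, say $p$. By
(a), $u$ is a cut of $p$. If it is not a cut of $q$, then (c) gives $q_\ell=1$.

If $\sigma$ and $\tau$ are layered, then $X$ is not, so $X$ has a turn $i$. By
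(b), the patterns agree on $(i-1,\ell)$, contradicting $q_\ell=1$.

If they are twins, then (b) at the turn $u+2$ gives $p_\ell<p_{u+1}$. Apply
Observation~\ref{obs-table} to the reversed patterns. The sequence
$q_\ell q_rq_{u+1}q_u$ has pattern $1342$ with $q_{r-1}$ high, which gives
defect one. The sequence $p_\ell p_rp_{u+1}p_u$ has pattern $2341$ or $3241$,
which gives defect zero. This is again a contradiction.

\smallskip\noindent\textbf{Step 3: $r$ is a turn of both $p$ and $q$.}
We have $p_1<p_\ell$ and $q_1<q_\ell$. If $r$ is a turn of exactly one pattern,
then by (a) its last component is $1$ or $21$, contrary to~\eqref{eq-last}.
Suppose that $r$ is a turn of neither.

If $\sigma$ and $\tau$ are layered, then by~\eqref{eq-last} both end in a
descent. Let the shorter last layer belong to $\sigma$ and begin at $s$. As in
Step 1, $s-1$ is a cut of $p$. But $p_s\dotsb p_\ell$ is decreasing, contrary
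to~\eqref{eq-last}.

If they are twins, let $\sigma$ end in a copy of $231$ and $\tau$ in a copy of
$312$. By (b) at the turn $r-1$, the patterns agree on $(r-2,\ell)$. So $p$
ends in a copy of $3421$, and $q$ in a copy of $4123$. Then
$\Delta(1,r-2,r,\ell)$ is zero for $p$ ($1432$, high) and one for $q$ ($1423$,
middle), a contradiction.

\smallskip\noindent\textbf{Step 4: conclusion.}
By (b), the patterns agree on $(a,\ell)$ for every $a<r$.

Let $\sigma$ and $\tau$ be twins, named as in Step 3. Then $p_\ell>p_r$ and
$q_\ell<q_r<q_{r-2}$. Hence $p_\ell<p_{r-2}<p_{r-1}$, and so $q_\ell<q_{r-1}$.
Thus the entries after position $u$ form twin zigzags, and $p$ and $q$ differ
by an exchange.

Finally, let $\sigma$ and $\tau$ be layered. The set
$S=\{a<r;\ p_a>p_\ell\}$ is the same for both patterns, and is nonempty
by~\eqref{eq-last}. Its least element begins a layer of both $\sigma$ and
$\tau$, so it equals $u+1$. Hence neither $p$ nor $q$ has a cut beyond $u$. By
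(a), they have the same turns strictly between $u+1$ and $r$. Since
$\sigma\ne\tau$, the ascents of $\sigma$ are exactly the descents of $\tau$.

Say that $\sigma$ begins with an ascent. Then $p_{u+1}$ is its least entry, so
$p_\ell$ lies below all of $\sigma$. As $r$ is a turn, $\sigma$ ends in an
ascent. So $\tau$ ends in a descent and $q_r<q_\ell<q_{u+1}$. This forces
$\tau=J_t$ and $\sigma=I_t$, where $t=r-u$. Therefore
\[
p=X\oplus(I_t\ominus1),\qquad q=X\oplus(J_{t-1}\ominus12).
\]
Observation~\ref{obs-hook} gives $t=2$, so $p=X\oplus231$ and $q=X\oplus312$.
\end{proof}

Let $C_m$ denote the $m$-th Catalan number. The next result concerns $k$-Wilf
equivalence without prescribed positions of the holes.

\begin{corollary}\label{cor-layered}
Let $p\in\sym_{k+3}$. If $p$ or its complement is layered, then
$s_n^H(p)=C_{n-k}$ for all $n\ge k$ and all $H$ of size $k$. Otherwise
$s_{k+4}^k(p)<\binom{k+4}{k}C_4$. Hence the $k$-Wilf class of $I_{k+3}$
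consists exactly of the layered patterns and their complements.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem-occ}, $s_n^H(I_{k+3})$ counts the $123$-avoiding permutations
of $[n-k]$, so it equals $C_{n-k}$. By Theorem~\ref{thm-k3} and
Lemma~\ref{lem-related}, all flat patterns share these values, and every other
pattern has a nonzero defect. Defects are nonnegative by
Lemma~\ref{lem-defect}, so they cannot cancel in the sum over $H$.
\end{proof}

\section{Strong $\star$-Wilf-equivalence of arbitrary patterns}

By Fact~\ref{fac-cjjk}, any two patterns of the same length $\ell\le3$ are
strongly $\star$-Wilf-equivalent. Our main theorem covers all other lengths.

\begin{theorem}\label{thm-star}
For $p,q\in\sym_\ell$ with $\ell\ge4$, the following statements are equivalent.
\begin{enumerate}
\item The patterns $p$ and $q$ are strongly $\star$-Wilf-equivalent.
\item $s_n^H(p)=s_n^H(q)$ whenever $|H|\in\{\ell-4,\ell-3\}$ and $n-|H|\le7$.
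\item The patterns $p$ and $q$ are connected by end exchanges and complements.
\end{enumerate}
\end{theorem}

It is well known that $s_n^0(1234)=s_n^0(1324)$ for $n\le6$, whereas
\begin{equation}\label{eq-1324}
s_7^0(1234)=2761,\qquad s_7^0(1324)=2762;
\end{equation}
see~\cite{bona}. These two patterns are related, so the number seven in the
theorem cannot be lowered. We need three more inequalities of this kind.

\begin{lemma}[Key Lemma]\label{lem-key}
For $H=\{2\}$, we have
\begin{enumerate}
\item[(a)] $s_7^H(15342)=s_7^H(14523)+1$,
\item[(b)] $s_8^H(14235)=s_8^H(13425)+1$,
\item[(c)] $s_8^H(14325)=s_8^H(12345)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-star} from Lemma~\ref{lem-key}]
Fact~\ref{fac-cjjk} shows that (3) implies (1), and (1) clearly implies (2).
Assume (2). This property is preserved by end exchanges, by complementing
either pattern, and by reversing both. By Observation~\ref{obs-window}, it
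passes to corresponding windows of length at least four.

By Theorem~\ref{thm-k3} and Lemma~\ref{lem-related}, we may assume that $p$ and
$q$ are connected by exchanges, and that both are layered if they are flat.

Suppose that a component of $p$ is the twin of the corresponding component of
$q$. It is not the whole pattern. If its length is at least four, then, up to
reverse-complement, $p$ and $q$ have corresponding windows $1\oplus3412$ and
$1\oplus4231$. This contradicts Lemma~\ref{lem-key}(a). If its length is three
and it is neither first nor last, we find the windows $1\oplus231\oplus1$ and
$1\oplus312\oplus1$, contradicting Lemma~\ref{lem-key}(b). So end exchanges
remove all differences between twins. By further end exchanges, we may assume
that neither pattern begins or ends with a component $J_t$, $t\ge2$.

Suppose that still $p\ne q$. Choose a shortest interval of $t\ge2$ positions
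that is a decreasing component of exactly one pattern, say $p$. Extend it by
one position on each side. The resulting window of $p$ is $1\oplus J_t\oplus1$.
The window of $q$ is layered, and by minimality all its layers other than the
first and last are singletons. End exchanges turn it into $I_{t+2}$.

Thus $1\oplus J_t\oplus1$ and $I_{t+2}$ satisfy statement (2). For $t=2$ this
contradicts~\eqref{eq-1324}. For $t\ge3$, take seven sites and
$H=\{2,\dotsc,t-1\}$. The conditions that Lemma~\ref{lem-occ} imposes for these
two patterns do not depend on $t$, so we contradict Lemma~\ref{lem-key}(c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
Let $\rho\in\sym_4$. By Lemma~\ref{lem-occ}, a partial permutation $a\di R$
avoids $1\oplus\rho$ if and only if $R$ avoids $\rho$ and the entries of $R$
above $a$ avoid $\rho_2\rho_3\rho_4$. We regard $R$ as a permutation of
$[n-2]$.

\smallskip\noindent\textbf{Part (a).}
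Here $R\in\sym_5$, and $\rho$ is $3412$ or $4231$. Let $j$ entries of $R$ lie
above $a$. For both patterns there are $103$ choices of $R$ when $j\le2$, and
$42$ when $j=5$.

When $j=4$, we insert a new minimum into one of the five gaps of one of $14$
permutations. The following lists show all the permutations in which some gap
creates a copy of $\rho$, with the number of such gaps.
\begin{align*}
\rho=3412:&\quad 1342\,(1),\ 2314\,(1),\ 3241\,(1),\ 2341\,(2),\ 2431\,(2),\
3421\,(2);\\
\rho=4231:&\quad 1423\,(1),\ 4213\,(1),\ 4312\,(1),\ 3124\,(2),\ 4123\,(2),\
4132\,(2).
\end{align*}
So both patterns allow $70-9=61$ choices.

When $j=3$, we must discard the $\rho$-avoiders among the $20$ permutations
whose three largest entries form a copy of $\rho_2\rho_3\rho_4$. Of these $20$,
only $53412$ contains $\rho=3412$, while $42531$ and $45231$ contain
$\rho=4231$. This leaves $84$ and $85$ choices, respectively, and proves (a).

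\smallskip\noindent\textbf{Parts (b) and (c).}
Here $R\in\sym_6$ and $\rho=\kappa\oplus1$. We compare $\kappa=231$ with $312$,
and $\kappa=123$ with $321$, using the reduction of Babson and West~\cite{bw}.

Fix $a$, and fix the positions and values of the right-to-left maxima of $R$.
In the remaining rows and columns of the plot of $R$, the cells below and to
the left of some maximum form a Ferrers diagram $D$. The other entries of $R$
form an arbitrary \emph{transversal} of $D$, with one entry in each row and
column. A copy of a pattern in a transversal counts only if all its rows meet
all its columns inside $D$.

Let $j$ rows of $D$ lie above $a$. We must count the transversals that avoid
$\kappa$ and whose top $j$ rows avoid $\kappa_2\kappa_3$. In each of our two
comparisons, the counts are equal in the following cases.
\begin{itemize}
\item $j\le1$. The second condition is empty. In every Ferrers diagram, equally
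many transversals avoid $123$ and $321$~\cite{bw}, and equally many avoid $231$
and $312$~\cite{sw}.
\item $D$ is a square. Use reversal for $123$ and $321$, and
Lemma~\ref{lem-tree} for $231$ and $312$.
\item $D$ contains no $3\times3$ square, or $D$ has exactly $j$ rows. The first
condition is then redundant. Fix the entries outside the top $j$ rows. A
Ferrers diagram with a transversal has exactly one that avoids $12$ and exactly
one that avoids $21$~\cite{bw}.
\end{itemize}
In all other cases $R$ has two right-to-left maxima, $j\in\{2,3\}$, and the row
lengths of $D$, from the top, are
\[
(1,4,4,4),\quad(3,3,4,4),\quad(3,3,3,4),\quad(2,4,4,4)\quad\text{or}\quad
(3,4,4,4).
\]
In the first diagram, the entry in the top row lies in no forbidden copy. In
the next two, the same is true of the entry in the last column. Fixing and
deleting that entry leaves a square, so the counts are equal.

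The transversals of $(c,4,4,4)$ are the permutations of $[4]$ with $4$ in one
of the first $c$ positions. A copy that uses $4$ counts only if it lies within
those positions. Inspecting these $12$ or $18$ permutations gives the following
counts.
\[
\begin{array}{cc|cc|cc}
c&j&\kappa=123&\kappa=321&\kappa=231&\kappa=312\\ \hline
2&2&8&9&8&9\\
2&3&4&4&3&3\\
3&2&9&9&8&8\\
3&3&4&4&2&2
\end{array}
\]
The case $c=j=2$ arises exactly once: the maxima are $R_3=6$ and $R_6=4$, and
$a$ lies between the values $2$ and $3$ of $R$. This proves (b) and (c).
\end{proof}

In~\cite{cjjk}, Fact~\ref{fac-cjjk} is derived from a finer relation,
\emph{shape-$\star$-Wilf equivalence}, which compares partial transversals of
all Ferrers diagrams. Theorem~\ref{thm-star} shows that this relation has no
further sources.

\begin{corollary}
Any two shape-$\star$-Wilf-equivalent patterns are connected by replacements of
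$\sigma\oplus X$ with $\tau\oplus X$, where $\{\sigma,\tau\}$ is $\{I_t,J_t\}$
or $\{231,312\}$.
\end{corollary}
\begin{proof}
If $p$ and $q$ are shape-$\star$-Wilf-equivalent, then $p\oplus2413$ and
$q\oplus2413$ are strongly $\star$-Wilf-equivalent
by~\cite[Proposition~3.1]{cjjk}. A pattern $Y\oplus2413$ with $Y$ nonempty
admits end exchanges only at its left end, inside $Y$. Its complement has no
cut and admits no exchange. Now apply Theorem~\ref{thm-star}.
\end{proof}

\section{Directions of further research}

Theorem~\ref{thm-star} uses two values of $k$ and prescribes the positions of
the holes. Our arguments do not remove either feature, and they leave the
following questions open.
\begin{enumerate}
\item Let $k\ge1$ and $\ell\ge k+4$. Are strongly $k$-Wilf-equivalent patterns
of length $\ell$ always strongly $\star$-Wilf-equivalent? Theorems~\ref{thm-k3}
and~\ref{thm-star} show that this fails for $\ell=k+3$.
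\item Is $\star$-Wilf equivalence generated by end exchanges, complements and
reversals?
\item The third open problem of~\cite{cjjk} asks whether $s_n^H(p)$ can exceed
$C_{n-k}$ when $p\in\sym_{k+3}$ and $|H|=k$. Lemma~\ref{lem-defect} rules this
out for $n=k+4$. Can it happen for larger $n$?
\end{enumerate}

\end{document}
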